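\documentclass{amsproc}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
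\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title{Homogeneous nearly pseudo-K\"ahler and nearly para-K\"ahler six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally homogeneous nearly pseudo-K\"ahler and nearly para-K\"ahler six-manifolds with $\|\nabla J\|^2\neq0$. Besides the real forms of four complex 3-symmetric spaces, each of the two geometries admits exactly one one-parameter family and four isolated examples. These have solvable automorphism algebras and are not locally 3-symmetric. We show that they have no compact forms, and we determine the left-invariant structures with $\|\nabla J\|^2\neq0$ on all unimodular six-dimensional Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

The classical source of nearly K\"ahler manifolds is the theory of 3-symmetric spaces developed by Wolf and Gray \cite{WG,G}. They conjectured that it accounts for all homogeneous Riemannian examples. Butruille \cite{Bu} completed the proof of this conjecture by showing that a simply connected homogeneous strict nearly K\"ahler six-manifold is $S^6$, $\bC P^3$, the flag manifold of $\bC^3$ or $S^3\times S^3$.

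For indefinite metrics, only parts of the picture have been known. Kath \cite{Ka} constructed nearly pseudo-K\"ahler and nearly para-K\"ahler duals of the compact spaces. Sch\"afer and Schulte-Hengesbach \cite{SS} proved that $\SL(2,\bR)\times\SL(2,\bR)$ carries only one left-invariant structure with $\|\nabla J\|^2\ne0$. Alekseevsky, Kruglikov and Winther \cite{AKW} classified homogeneous almost complex six-manifolds with semisimple isotropy, and Kruglikov and Winther \cite{KW1,KW2} studied non-degenerate almost complex and almost para-complex structures with at least nine symmetries. The pseudo-Riemannian analogue of Butruille's classification is recorded as an open problem in \cite{An,ACDHV}. The difficulty is that a transitive group need not be reductive, and its isotropy may be unipotent or trivial.

The main result of this article, Theorem \ref{main}, solves this problem locally, in both geometries and without any assumption on the group or the isotropy. A locally homogeneous structure with $\|\nabla J\|^2\neq0$ is either a real form of the complexification of one of Butruille's spaces, or it belongs to an explicit list of solvmanifolds. In each geometry the list consists of a one-parameter family and four further spaces, none of which is locally 3-symmetric. The Wolf--Gray conjecture therefore fails in indefinite signature, even for left-invariant structures. On compact manifolds, however, only the real forms of Butruille's spaces occur. We also extend the uniqueness theorem of \cite{SS} to all unimodular Lie groups of dimension six, and we remove its hypothesis on $\|\nabla J\|^2$ for the semisimple ones.

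The condition $\|\nabla J\|^2\ne0$ holds for every nearly pseudo-K\"ahler six-manifold which is not pseudo-K\"ahler. In the para-complex case it also excludes a class of Ricci-flat structures, for which we refer to \cite{CS,CR1}. We do not classify those.

Our approach rests on the fact that a complex solvable Lie algebra of dimension at least six has an abelian ideal of dimension at least three. Moroianu and Nagy \cite{MN} described Riemannian nearly K\"ahler six-manifolds with three commuting automorphisms by a potential solving a Monge--Amp\`ere equation. We show that this description survives complexification, even if the orbits are degenerate. A Borel subalgebra of the automorphism algebra then acts on the potential by linear substitutions, and this determines the potential. Small Borel subalgebras are handled by a reduction with respect to two commuting automorphisms, modelled on the work of Russo and Swann \cite{RS}.

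Section \ref{prelim} contains the conventions and two lemmas on infinitesimal automorphisms. The two reductions are carried out in section \ref{commuting}. In section \ref{homog}, we construct the examples, prove the classification and derive its consequences.

\section{Preliminaries}\label{prelim}

\subsection{Nearly $\ve$-K\"ahler six-manifolds}
We use the terminology of \cite{SS}. Let $\ve=\pm1$, $J^2=\ve$, $g(J\cdot,J\cdot)=-\ve g$ and $\om=g(\cdot,J\cdot)$. The structure is \emph{nearly $\ve$-K\"ahler} if $(\nabla_XJ)X=0$ for all $X$, and of \emph{non-zero type} if $\|\nabla J\|^2\neq0$. We call $(g,J)$ and $(cg,\pm J)$, $c\in\bR^*$, \emph{equivalent}. Wedge signs are often omitted, $\theta^{23}$ means $\theta^2\wedge\theta^3$, and $\sum_{\rm cyc}$ is the sum over the cyclic permutations of $1,2,3$.

A stable three-form in dimension six induces an $\ve$-complex structure \cite{H}. By \cite[Theorem 3.14]{SS}, a nearly $\ve$-K\"ahler six-manifold of non-zero type amounts to a non-degenerate two-form $\om$ such that $d\om$ is stable, induces $\pm J$, and $d(J^*d\om)$ is a non-zero constant multiple of $\om^2$. The algebraic conditions of that theorem follow by differentiation: first $\om\wedge d\om=0$, and then $d(\om\wedge J^*d\om)=0$ shows that $d\om$ has constant length. In particular, $\om$ determines the structure up to equivalence.

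\begin{lemma}\label{criterion}
Let $\om$ be a non-degenerate two-form, $(\theta^i,\gamma^i)$ a coframe and $\lambda\in\bR^*$ with
\[ d\om=\sum_{\rm cyc}\gamma^1\theta^{23}+\lambda\gamma^{123}.\qquad\text{Put}\quad \Phi=\theta^{123}+\lambda\sum_{\rm cyc}\theta^1\gamma^{23}. \]
If $d\Phi$ is a non-zero constant multiple of $\om^2$, then $\om$ defines a nearly $\ve$-K\"ahler structure of non-zero type with $\ve=\operatorname{sign}\lambda$ and $J^*\theta^i=\sqrt{|\lambda|}\,\gamma^i$.
\end{lemma}
\begin{proof}
The forms $\alpha^i=\theta^i+\sqrt\lambda\gamma^i$ and $\beta^i=\theta^i-\sqrt\lambda\gamma^i$ satisfy $\alpha^{123}-\beta^{123}=2\sqrt\lambda\,d\om$ and $\alpha^{123}+\beta^{123}=2\Phi$. Hence $d\om$ is stable, the $\alpha^i$ and the $\beta^i$ span the two eigenspaces of $J^*$, and $J^*d\om$ is a constant multiple of $\Phi$.
\end{proof}

\subsection{Complexification and infinitesimal automorphisms}
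A structure is \emph{locally homogeneous} if the locally defined vector fields preserving $g$ and $J$ span every tangent space. It is then real analytic, and we may complexify its germ. After multiplying $\om$ by a complex constant, we obtain a holomorphic coframe $(e^i,f^i)$ such that
\[ \om=\sum e^if^i,\qquad \psi=e^{123}+f^{123},\qquad \hat\psi=e^{123}-f^{123} \]
satisfy
\begin{equation}\label{NK}
d\om=3\psi,\qquad d\hat\psi=-\om^2 .
\end{equation}
We call a holomorphic solution of \eqref{NK} a \emph{complex nearly K\"ahler structure}. We identify it with its \emph{opposite} $(-\om,-\psi,\hat\psi)$, which arises from $(e^i,f^i)\mapsto(-f^i,-e^i)$. Its metric is $g=\frac12\sum(e^i\otimes f^i+f^i\otimes e^i)$. We write $X=X^++X^-$ for the decomposition of a vector along the subbundles $T^+=\bigcap\ker f^i$ and $T^-=\bigcap\ker e^i$. The complexifications of Butruille's spaces are the complex 3-symmetric spaces
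\begin{equation}\label{four}
\mathrm G_2/\SL_3,\qquad \mathrm{Sp}_4/(\SL_2\times\bC^*),\qquad \SL_3/(\bC^*)^2,\qquad (\SL_2)^3/\SL_2 .
\end{equation}

Unless we speak of real structures, everything is now complex and local. An \emph{automorphism} is a germ of a vector field preserving $\om$, $\psi$ and $\hat\psi$. Automorphisms are Killing fields and form a Lie algebra $\aut$, whose isotropy subalgebra embeds in $\fsl_3$. Thus $\dim\aut\le14$. For a real structure, $\aut$ is the complexification of the real automorphism algebra. A subalgebra is \emph{transitive} if it spans the tangent space at some point. We shall often use that commuting fields $X_1,\dots,X_k$ which preserve a form $\alpha$ satisfy
\[ d(X_k\hook\cdots X_1\hook\alpha)=(-1)^kX_k\hook\cdots X_1\hook d\alpha . \]

\begin{lemma}\label{independent}
\begin{enumerate}[(i)]
\item If $X_1,X_2\in\aut$ are linearly independent, then neither $X_1^+\wedge X_2^+$ nor $X_1^-\wedge X_2^-$ vanishes identically. If they commute, $\om(X_1,X_2)$ is not constant.
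\item Let $X_1,\dots,X_k\in\aut$ be such that the $X_i^+$, and also the $X_i^-$, are pointwise independent. If $\sum h_iX_i\in\aut$, then the functions $h_i$ are constant.
\item If $X_1,X_2,X_3\in\aut$ are linearly independent and commute, then $\tau=e^{123}(X_1,X_2,X_3)$ equals $-f^{123}(X_1,X_2,X_3)$ and does not vanish identically.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{NK} we have $de^{123}=-\frac12\om^2$. Hence $e^1([Y,Y'])=-f^{23}(Y,Y')$, and cyclically, for sections $Y,Y'$ of $T^-$. Let $X\in\aut$ satisfy $X^+(p)=0\neq X^-(p)$. Since $X$ preserves $T^-$, we have $[Y,X^+]^+=[X^-,Y]^+$. So the derivative of $X^+$ at its zero $p$ has rank at least two. In particular, $X_1^+$ does not vanish identically.

Suppose that $X_2^+=hX_1^+$ on an open set. For $X=X_2-h(p)X_1$, the derivative of $X^+$ at $p$ has rank at most one, so $X(p)=0$. Thus $X_2=hX_1$, and $h$ is constant because both fields are Killing. This is a contradiction. The statement on $T^-$ follows by passing to the opposite structure. For commuting fields, $d(\om(X_1,X_2))=3\psi(X_1,X_2,\cdot)$, which is therefore not zero.

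(ii) For a section $Y$ of $T^\mp$, the bracket with $\sum h_iX_i$ lies in $T^\mp$. This gives $\sum (Yh_i)X_i^\pm=0$.

(iii) By (i) and (ii), the three fields are independent at a generic point. As they commute, $3\psi(X_1,X_2,X_3)=X_3(\om(X_1,X_2))=0$. Hence $\hat\psi(X_1,X_2,X_3)=2\tau$. If $\tau$ vanishes identically, differentiation yields $\sum_{\rm cyc}\om(X_1,X_2)X_3\hook\om=0$. Then $\om(X_1,X_2)=0$, contrary to (i).
\end{proof}

The next lemma is the nearly K\"ahler version of an obstruction for Einstein metrics due to Conti and Rossi \cite{CR2}.

\begin{lemma}\label{derivation}
If a unimodular Lie group carries a left-invariant solution of \eqref{NK}, then all derivations of its Lie algebra are traceless.
\end{lemma}
\begin{proof}
A derivation $D$ acts on left-invariant forms and commutes with $d$. Let $t=\pm\tr D$ be its eigenvalue on six-forms. In the coframe $(e^i,f^i)$ one finds $D\psi\wedge\hat\psi=\frac t2\psi\wedge\hat\psi=\frac t6\om^3$. Since invariant five-forms are closed, we also have
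\[ D\psi\wedge\hat\psi=\tfrac13\,d(D\om)\wedge\hat\psi=\tfrac13D\om\wedge\om^2=\tfrac t9\om^3. \]
Thus $t=0$.
\end{proof}

\section{Nearly K\"ahler six-manifolds with commuting automorphisms}\label{commuting}

\subsection{Three commuting automorphisms}
Let $\fa\subset\aut$ be abelian with basis $X_1,X_2,X_3$. We work near a point where $u=\tau^2$ is not zero, and put
\[ (x,y,z)=(\mu^1,\mu^2,\mu^3)=\tfrac12\big(\om(X_2,X_3),\om(X_3,X_1),\om(X_1,X_2)\big),\qquad \partial_r=x\partial_x+y\partial_y+z\partial_z. \]
The symbol $\equiv$ denotes equality modulo linear functions of $x,y,z$. In the Riemannian case, part (i) of the following proposition is due to Moroianu and Nagy \cite{MN}. We include a proof because we need it for degenerate Hessians.

\begin{Prop}\label{potential}
\begin{enumerate}[(i)]
\item The functions $\mu^i$ are coordinates on the orbit space. There is a \emph{potential} $\vp(\mu)$, unique up to linear functions, such that $g(X_i,X_j)=\partial_i\partial_j\vp$ and $u=\frac83(\vp-\partial_r\vp)$. It determines the structure locally and satisfies
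\begin{equation}\label{MA}
\det\Hess\vp+(\partial_r-1)(\partial_r-\tfrac83)\vp=0 .
\end{equation}
\item Changes of the basis of $\fa$ replace $\vp(\mu)$ by $\vp(B\mu)/\det B$, where $B\in\mathrm{GL}_3$ is arbitrary.
\item If $Y\in\aut$ normalises $\fa$, then it projects to a linear vector field $A$ with
\begin{equation}\label{sym}
A\vp\equiv(\dv A)\vp,\qquad Au=(\dv A)u .
\end{equation}
If $\ad Y$ has the eigenvalues $\alpha_i$ on $\fa$, then $A$ has the eigenvalues $\alpha_j+\alpha_k$, $j<k$. Moreover, $A=0$ if and only if $Y\in\fa$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\alpha^i\in\spa(e^j)$ and $\beta^i\in\spa(f^j)$ both be dual to the $X_i$. Then $e^{123}=\tau\alpha^{123}$, $f^{123}=-\tau\beta^{123}$ and $\om=\sum h_{ij}\alpha^i\beta^j$ with $\det h=-u$. The symmetric part of $h$ is $C_{ij}=g(X_i,X_j)$, and the skew part has the entries $\pm\mu^k$. Hence
\begin{equation}\label{det}
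\det C+C(\mu,\mu)+u=0 .
\end{equation}
Put $\theta^i=\frac12(\alpha^i+\beta^i)$, $\gamma^i=\frac12(\alpha^i-\beta^i)$, $\kappa_j=\sum_iC_{ij}\gamma^i$ and $\nu=\sum_{\rm cyc}\mu^1\gamma^{23}$. The forms $\gamma^i$ and $d\theta^i$ are basic, and
\[ \tfrac12\om=\sum_{\rm cyc}\mu^1\theta^{23}-\nu+\sum_j\kappa_j\theta^j,\qquad
\psi=2\tau\Big(\gamma^{123}+\sum_{\rm cyc}\gamma^1\theta^{23}\Big),\qquad
\hat\psi=2\tau\Big(\theta^{123}+\sum_{\rm cyc}\theta^1\gamma^{23}\Big). \]
Sorting the terms of \eqref{NK} by their degree in the $\theta^i$, we obtain
\[ d\mu^1=3\tau\gamma^1,\qquad d\kappa_1=\mu^3d\theta^2-\mu^2d\theta^3,\qquad d\tau=-4\sum_j\mu^j\kappa_j,\qquad \tau\,d\theta^1=4(\kappa_2\kappa_3+\mu^1\nu) \]
and the cyclic permutations of these equations. By the first one, the $\mu^i$ are coordinates. The other three give $\tau\,d\kappa_j=-d\tau\wedge\kappa_j$. So the forms $3\tau\kappa_j=\sum_iC_{ij}d\mu^i$ are closed, and $C=\Hess\vp$ for some function $\vp$. The third equation now reads $du=\frac83d(\vp-\partial_r\vp)$, and we fix the constant term of $\vp$ accordingly. Since $C(\mu,\mu)=\partial_r(\partial_r-1)\vp$, equation \eqref{det} becomes \eqref{MA}.

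The potential determines $\tau$ up to a sign, which can be absorbed by $X_i\mapsto-X_i$. It then determines $\gamma^i$, $\kappa_i$ and $d\theta^i$. Hence it determines the $\theta^i$ up to a choice of fibre coordinates, and (i) follows.

Parts (ii) and (iii) express that $\mu\in\Lambda^2\fa^*$, $\tau\in\Lambda^3\fa^*$ and $C\in S^2\fa^*$ depend naturally on $\fa$. Indeed, $Y$ preserves the tensor $\sum C_{ij}\gamma^i\otimes\gamma^j=\Hess\vp/(9u)$ and multiplies $u$ by $2\sum\alpha_i=\dv A$. So $A\vp-(\dv A)\vp$ is affine, and applying $1-\partial_r$ shows that it is linear. If $A=0$, then $Y$ is tangent to the orbits and lies in $\fa$ by Lemma \ref{independent} (ii).
\end{proof}

\begin{Prop}\label{large}
Let $\fb\subset\aut$ be solvable of dimension at least six. Then $\fb$ has a three-dimensional abelian ideal. In a suitable basis of any such ideal, and modulo linear functions, one of the following holds.
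\begin{enumerate}[(a)]
\item $\dim\fb=6$, and $\vp$ is $xyz/\sqrt{-3}$ or $Q^{3/2}$ or $\frac7{36}x^3y^2+z^2/x$. Here $Q$ is a fixed non-degenerate quadratic form.
\item $\vp=x^{8/3}$.
\item $\dim\fb\le7$, and $\vp$ is $x^sy^{8/3-s}$ with $s\in\bC\setminus\{0,\frac83\}$, or $x^{8/3}\exp(y/x)$, or $x^{8/3}+y^2/x$.
\item $\fb$ is not transitive, and for all $Y\in\fb$ the trace of $\ad_\fb Y$ is three times one of its eigenvalues.
\end{enumerate}
\end{Prop}
Each function in (a)--(c) has linear symmetries acting transitively on $\{u\neq0\}$, and a change of branch is absorbed by Proposition \ref{potential} (ii). So each of them describes a single local structure.
\begin{proof}
By Lie's theorem, a maximal abelian ideal $\fa$ of $\fb$ is its own centraliser, and $\fb/\fa$ acts on it by triangular matrices. Hence $\dim\fa\ge3$, and equality holds by Proposition \ref{potential} (iii). For any three-dimensional abelian ideal $\fa$, we regard $\fl=\fb/\fa$ as a solvable algebra of linear vector fields satisfying \eqref{sym}. We have $\dim\fl\ge3$. Let $\fl_0$ be the ideal of nilpotent elements of $\fl$.

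\smallskip
\emph{1.) Suppose that $\fl_0=0$.} Then $\fl$ is abelian and contains an element with distinct eigenvalues, so it is conjugate to the diagonal algebra. By \eqref{sym}, $\vp\equiv c\,xyz$, and \eqref{MA} gives $c^2=-\frac13$. Exchanging $x$ and $y$ changes the sign of $c$.

\smallskip
\emph{2.) Suppose that $\fl_0$ is spanned by a regular nilpotent matrix $N$.} The normaliser of $\bC N$ is spanned by $N$, $N^2$, the identity and a traceless matrix $H$ with $[H,N]=N$. Thus $\fl$ is spanned by $N$, $H+c_1N^2$ and $1+c_2N^2$. The bracket of the last two elements forces $c_2=0$, and we achieve $c_1=0$ by conjugation. As $\partial_r\in\fl$, we may take $\vp$ homogeneous of degree three and proportional to $u$. The invariants of $\spa(N,H)\subset\mathfrak{so}_3$ are the functions of a non-degenerate quadratic form. So $\vp\equiv Q^{3/2}$, and \eqref{MA} fixes the determinant of $Q$.

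\smallskip
\emph{3.) In all other cases, a nilpotent element of rank one spans an ideal of $\fl$.} If $\dim\fl_0\geq2$, this holds because $\fl_0$ contains the centre of the strictly triangular matrices. We may assume that this element is $x\partial_z$. Then all $A\in\fl$ have the form
\[ A=w_x\,x\partial_x+(w_yy+k_1x)\partial_y+(w_zz+k_2x+k_3y)\partial_z . \]
Since $x\partial_z\vp$ is linear, we have $u=u(x,y)$ and
\[ \vp\equiv F(x,y)+(by+cz)z/x . \]
If $b=c=0$, we go to step 4. Otherwise, let $\fl'$ be the algebra induced by $\fl$ on the $(x,y)$-plane. An element $A$ of the kernel of $\fl\to\fl'$ has $w_z=0$ because $Au=0$, and then $k_3=0$ because $A\vp$ is linear. So this kernel is $\bC x\partial_z$ and $\dim\fl'\ge2$.

Assume first that $c=0\neq b$. The coefficient of $yz/x$ in \eqref{sym} gives $w_x=0$. Hence $\fb$ is not transitive and $\fl'=\spa(x\partial_y,y\partial_y)$. As $x\partial_y$ is a commutator, $u$ depends on $x$ only. Therefore $\dv A=w_y+w_z=0$ on $\fl$. The traces of the adjoint action on $\fa$ and on $\fl$ are $\frac12\dv A$ and $-w_y-w_z$. Both vanish, and (d) holds.

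Assume now that $c\ne0$. A change of basis gives $b=0$ and $c=1$. The terms of \eqref{sym} containing $z$ yield $k_3=0$ and $w_z=2w_x+w_y$, that is, $\dv A=3w_x+2w_y$. If $x\partial_y\notin\fl'$, then $\fl'$ becomes the diagonal algebra after a substitution $y\mapsto y+kx$. So $\dim\fb=6$ and $F\equiv c_0x^3y^2$ with $c_0\ne0$. Equation \eqref{MA} reads $-48c_0^2+\frac{28}3c_0=0$, whence $c_0=\frac7{36}$.

If $x\partial_y\in\fl'$, then $F\equiv F_0(x)+c_1y^2/x$ and $u=u(x)$. For $c_1\neq0$, the coefficient of $y^2/x$ in \eqref{sym} would give $w_x=0$, and the equation for $u$ would give $w_y=0$. This contradicts $\dim\fl'\ge2$. So $c_1=0$, and $\vp$ depends on two variables only.

\smallskip
\emph{4.) Suppose that $\vp=\vp(x,y)$.} By \eqref{MA}, $\vp=\vp_0+\vp_1$, where $\vp_0$ and $\vp_1$ are homogeneous of degrees $\frac83$ and $1$, and $\vp_0$ is a non-zero multiple of $u$. We have $\Hess\vp_1=G\cdot(x\,dy-y\,dx)^2$ for some function $G$. The Hessian determinant of $\vp$ in two variables is therefore $\det\Hess\vp_0+\frac{40}9G\vp_0$, and these summands have different degrees. If it vanishes, then $\vp_1$ and $\vp_0^{3/8}$ are linear, and (b) holds.

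Otherwise $\Hess\vp$ has the kernel $\bC\partial_z$, which is preserved by $\fl$. So $\fl$ acts on the $(x,y)$-plane, with kernel contained in $\spa(x\partial_z,y\partial_z)$. The image lies in the algebra $\fk$ of linear fields $A'$ on the plane for which $A'\vp\equiv\chi\vp$ with a constant $\chi$. There are three possibilities.

If $\fk$ is not abelian, we may assume that $x\partial_y\in[\fk,\fk]$. Then $\vp\equiv c_0x^{8/3}+c_1y^2/x$ with $c_0c_1\neq0$, and we can normalise $c_0=c_1=1$. For this function, $\fk$ is spanned by $x\partial_y$ and $6x\partial_x+11y\partial_y$. Hence (c) holds.

If $\fk$ is abelian of dimension at least two, it is spanned by the Euler field and one further element, which we may take to be $x\partial_x$ or $x\partial_y$. The Euler field forces $\vp_1\equiv0$. We obtain $x^sy^{8/3-s}$ or $x^{8/3}\exp(y/x)$, and again (c) holds.

If $\dim\fk\le1$, then $\fb$ is not transitive, and $\fl$ is a one-dimensional extension of $\spa(x\partial_z,y\partial_z)\cong\operatorname{Hom}(\fa/\bC X_3,\bC X_3)$. Let $\ad Y$ have the eigenvalues $\alpha_1,\alpha_2,\alpha_3$ on $\fa$, the last one on $X_3$. Its remaining eigenvalues are $\alpha_3-\alpha_1$, $\alpha_3-\alpha_2$ and $0$. The trace is $3\alpha_3$, and (d) holds.
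\end{proof}

\subsection{Two commuting automorphisms}

\begin{Prop}\label{two}
Let $\fg$ be either a non-unimodular algebra of the form $\fsl_2\oplus(\bC\ltimes\bC^2)$, or the affine algebra $\fgl_2\ltimes\bC^2$. Then a left-invariant solution of \eqref{NK} on a group with Lie algebra $\fg$ is locally isomorphic to $(\SL_2)^3/\SL_2$ in the first case and to $\SL_3/(\bC^*)^2$ in the second.
\end{Prop}
\begin{proof}
\emph{1.) The reduced equations.} Let $X_1,X_2$ be automorphisms spanning the abelian ideal $\fa=\bC^2$, and put
\[ \mu=\tfrac12\om(X_1,X_2),\qquad \eta=\tfrac12\hat\psi(X_1,X_2,\cdot),\qquad h_{ij}=\om(X_i^+,X_j^-),\qquad \Delta=\det h . \]
Both $\mu$ and $\eta$ transform with the character $\det\operatorname{Ad}|_\fa=\det\operatorname{Ad}$ or its inverse. By Lemma \ref{independent}, $\mu$ is nowhere zero. Hence $\eta/\mu$ is left-invariant, $d\mu/\mu=\pm\tr\ad$, and the level sets of $\mu$ are the orbits of $\fg'=\fsl_2\ltimes\fa$.

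The contractions of $e^{123}$ and $f^{123}$ with $X_1,X_2$ are $\rho_\pm=\frac13d\mu\pm\eta$, and they satisfy $\rho_+\rho_-\om^2=\frac13\Delta\om^3$. Together with $d\eta=-\frac12\om^2(X_1,X_2,\cdot,\cdot)$, this gives
\[ d\mu\wedge\eta\wedge\om^2=-\tfrac12\Delta\,\om^3,\qquad d\eta\wedge\om^2=-\tfrac43\mu\,\om^3 . \]
A left-invariant five-form $\beta$ satisfies $d\beta=\pm\mu^{-1}d\mu\wedge\beta$. For $\beta=\eta\wedge\om^2/\mu$ we obtain $d\eta\wedge\om^2=(1\pm1)\mu^{-1}d\mu\wedge\eta\wedge\om^2$. The left side is not zero, so the sign is positive and $\Delta=\frac43\mu^2$.

In particular, the $X_i^\pm$ span a non-degenerate subbundle of rank four. Let $\alpha^i,\beta^i$ be dual to $X_i^+,X_i^-$ and vanish on its orthogonal complement. Then $e^{123}=\alpha^{12}\rho_+$, $f^{123}=\beta^{12}\rho_-$ and $\om=\sum h_{ij}\alpha^i\beta^j+\Delta^{-1}\rho_+\rho_-$. With $C_{ij}=g(X_i,X_j)$ we define the $\fa$-valued one-forms
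\[ \theta=\tfrac12(\alpha+\beta),\qquad\gamma=\tfrac12(\alpha-\beta),\qquad \kappa=\Big(\sum_iC_{2i}\gamma^i,\,-\sum_iC_{1i}\gamma^i\Big). \]
Writing $P=\theta^{12}+\gamma^{12}$ and $S=\theta^1\gamma^2+\gamma^1\theta^2$, we have
\begin{gather*}
\om=2\mu(\theta^{12}-\gamma^{12})+2(\kappa^1\theta^2-\kappa^2\theta^1)+\tfrac1{2\mu^2}\,\eta\wedge d\mu,\\
\psi=\tfrac23P\wedge d\mu+2S\wedge\eta,\qquad \hat\psi=2P\wedge\eta+\tfrac23S\wedge d\mu .
\end{gather*}
Contracting \eqref{NK} with the $X_i$ yields
\begin{gather}
d\eta=\tfrac{16}3\mu^2\gamma^{12}+\mu^{-1}d\mu\wedge\eta,\label{eta}\\
\mu\,d\theta+d\kappa=-3\gamma\wedge\eta,\qquad d\theta\wedge\eta+\tfrac13d\gamma\wedge d\mu=\mu^{-2}\kappa\wedge\eta\wedge d\mu.\label{red}
\end{gather}

\emph{2.) Integration.} We identify the level sets of $\mu$ by the flow of the vector field dual to $d\mu$ in the coframe $(\theta,\gamma,\eta,d\mu)$. Let $d_0$ be the differential along the level sets, and let a prime denote $\partial_\mu$. Then $\eta$ is a $\mu$-dependent left-invariant form on $\SL_2$, while $\gamma$ and $\kappa$ are $\mu$-dependent equivariant forms on $\SL_2$ with values in $\fa$.

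By \eqref{eta}, $\eta'=\eta/\mu$ and $\eta\wedge d_0\eta\ne0$. So $\eta=n\mu\sigma^3$ for a constant $n\ne0$ and a left-invariant coframe with $d\sigma^1=\sigma^{23}$ and cyclically. Moreover, the components of $\gamma$ and $\kappa$ are combinations of $\sigma^1$ and $\sigma^2$. Put $\Gamma=n\mu\gamma$. The equations \eqref{red} split into
\begin{equation}\label{split}
d_0(\mu\theta+\kappa)=-3\Gamma\sigma^3,\quad \mu\theta'+\kappa'=0,\quad d_0\theta\wedge\sigma^3=0,\quad \theta'\wedge\eta+\tfrac13d_0\gamma=\mu^{-2}\kappa\wedge\eta .
\end{equation}
Hence $\gamma$ and $\kappa$ lie in the space $W$ of equivariant $\fa$-valued combinations $\xi$ of $\sigma^1,\sigma^2$ which satisfy $d_0\xi\wedge\sigma^3=0$. We define an endomorphism and a quadratic form on $W$ by
\[ d_0\xi=R\xi\wedge\sigma^3,\qquad \xi^1\wedge\xi^2=\langle\xi,\xi\rangle\,\sigma^{12}. \]
Up to sign, $R$ generates the right translations by the torus which fixes $\sigma^3$. In particular, $R$ is skew.

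In the product case, $\dim W=4$ and $R^2=-1$. In the affine case, the torus has the weights $\pm\frac i2,\pm\frac{3i}2$ on $\spa(\sigma^1,\sigma^2)\otimes\fa$. The equivariant map $\xi\mapsto d_0\xi\wedge\sigma^3$ is onto $\fa$, which has the weights $\pm\frac i2$. So $\dim W=2$ and $R^2=-\frac94$. We write $R^2=-\rho$ in both cases.

The first two equations in \eqref{split} give $d_0\theta=-3\Gamma'\sigma^3$, and then
\[ \theta=\theta_0-3R^{-1}\Gamma',\qquad \kappa=-3R^{-1}(\Gamma-\mu\Gamma'),\qquad d_0\theta_0=0,\qquad\theta_0'=0 . \]
Thus $\theta_0$ is the differential of fibre coordinates, and $(n,\Gamma)$ determines the structure. The last equation in \eqref{split} and equation \eqref{eta} become
\[ \mu^2\Gamma''+\mu\Gamma'=\nu^2\Gamma,\quad\text{where }\nu^2=1-\frac\rho{9n^2},\qquad\text{and}\qquad \langle\Gamma,\Gamma\rangle=\tfrac3{16}n^3\mu . \]
The solutions of this Euler equation are spanned by $\mu^{\pm\nu}$, or by $1$ and $\log\mu$. The second condition therefore forces $\nu^2=\frac14$, that is, $n^2=\frac4{27}\rho$. We fix the sign of $n$ by using $(\sigma^2,\sigma^3)\mapsto(-\sigma^2,-\sigma^3)$. Now $\Gamma=\mu^{1/2}\Gamma_++\mu^{-1/2}\Gamma_-$ with
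\[ \langle\Gamma_+,\Gamma_+\rangle=\tfrac3{16}n^3,\qquad \langle\Gamma_-,\Gamma_-\rangle=\langle\Gamma_-,\Gamma_+\rangle=\langle\Gamma_-,R\Gamma_+\rangle=0 . \]
The last equation expresses the symmetry of $C$, which is equivalent to $\langle\kappa,\gamma\rangle=0$.

\smallskip
\emph{3.) Identification.} In the affine case, $\Gamma_+$ and $R\Gamma_+$ span $W$, so $\Gamma_-=0$. The torus acts transitively on the vectors of a given non-zero length. Hence there is at most one solution. On the other hand, a maximal parabolic subalgebra $\fgl_2\ltimes\bC^2$ of $\fsl_3$ has an open orbit on $\SL_3/(\bC^*)^2$, because $(\bC^*)^2$ has one on $\bC P^2$.

In the product case, we normalise $\Gamma_+$ by $\SL(\fa)$. Then $\Gamma_-$ lies on one of the two null lines orthogonal to $\Gamma_+$ and $R\Gamma_+$. These are eigenlines of $R$ for $\pm i$. The stabiliser of $\Gamma_+$ in the product of the torus and $\SL(\fa)$ acts transitively on the non-zero vectors of each line. Passing to the opposite structure changes the sign of $n$, and restoring this sign replaces $R$ by $-R$, so the two lines are exchanged. There are consequently at most two solutions, one with $\Gamma_-=0$ and one with $\Gamma_-\neq0$. For the first one, $C/\mu$ is constant.

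Let $H,N$ span a Borel subalgebra of $\fsl_2$, with $N$ nilpotent. The first summand of $(\fsl_2)^3$ spans a transitive subalgebra on $(\SL_2)^3/\SL_2$ together with either of the triples
\[ (0,H,0),\ (0,N,0),\ (0,0,H)\qquad\text{and}\qquad (0,H,H),\ (0,N,0),\ (0,0,N). \]
In both cases the last two elements span $\fa$. An element of a single summand has constant squared length, proportional to its Killing norm. For the first triple, $C_{22}$ is thus a non-zero constant, and $C/\mu$ is not constant. For the second, $C_{11}=C_{22}=0$ and $\det C=\Delta-\mu^2=\frac13\mu^2$, so $C/\mu$ is constant. Hence both solutions are realised on $(\SL_2)^3/\SL_2$.
\end{proof}

\section{Homogeneous nearly $\ve$-K\"ahler six-manifolds}\label{homog}

\subsection{The examples}
Let $w,p,q$ be real numbers with $w=0$ or $p=q=0$. We consider the solvable Lie algebra with basis $E,A,V_0,\dots,V_3,Z$ whose dual basis $e,a,v^0,\dots,v^3,\zeta$ satisfies
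\begin{align*}
de&=0, & dv^0&=-(1+2w)\,ev^0+q\,av^3, & dv^2&=-ev^2-av^1+p\,av^3,\\
da&=w\,ea, & dv^1&=-(1+w)\,ev^1-av^0, & dv^3&=-(1-w)\,ev^3-av^2,
\end{align*}
\[ d\zeta=-(2+w)\,e\zeta-v^0v^3+v^1v^2+p\,v^2v^3 . \]
The $V_i$ and $Z$ span a Heisenberg algebra. We have $V_i=(\ad A)^iV_0$, and $\ad A$ has the characteristic polynomial $t^4+pt^2+q$ on the span of the $V_i$. For a constant $c$, put
\begin{equation}\label{om1}
\om=4\,ev^2+av^1+\ve\,v^3\zeta+c\,av^3 .
\end{equation}
With $k=\frac13((2w-1)c-4p)$ and $m=v^1+kv^3$, we compute
\[ d\om=3\,eam-\ve\,(3\,ev^3\zeta+av^2\zeta+mv^2v^3). \]
Neither $\om$ nor $d\om$ involves $v^0$. So $\om$ descends to an invariant non-degenerate form on the quotient of the simply connected group by the subgroup with Lie algebra $\fh=\bR V_0$. In the notation of Lemma \ref{criterion}, we have $\theta=(v^2,v^3,\zeta)$, $\gamma=\ve(-3e,a,-m)$, $\lambda=\ve$ and
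\begin{align*}
\Phi&=v^2v^3\zeta+\ve\,(av^2m+3\,ev^3m-3\,ea\zeta),\\
d\Phi&=-4\,ev^2v^3\zeta-av^1v^3\zeta+\ve\,\big(4\,eav^2v^1+((2w-2)k-3p)\,eav^2v^3\big).
\end{align*}
The last expression equals $-\frac\ve2\om^2$ if and only if $(2w-2)k-3p=4c$. This holds in the following two cases, which therefore define nearly $\ve$-K\"ahler manifolds of non-zero type:
\[ M_1^\ve(p,q):\quad w=0,\ c=-\tfrac p{10};\qquad\qquad M_2^\ve(c):\quad w=\tfrac52,\ p=q=0,\ c=\pm1 . \]

For $\delta=\pm1$, let $M_3^\ve(\delta)$ be the simply connected Lie group whose Lie algebra has a basis $E,A,N_1,N_2,Z,X$ with dual basis satisfying
\begin{gather*}
de=da=0,\qquad dn^1=-en^1-\delta\,an^2,\qquad dn^2=-en^2-an^1,\\
d\zeta=-2\,e\zeta+n^1n^2,\qquad d\xi=6\,e\xi .
\end{gather*}
We endow it with the left-invariant form
\begin{equation}\label{om3}
\om=\zeta(\xi+n^1)+c\,(a\xi+3\,an^1-6\,en^2),\qquad c=-\ve\delta .
\end{equation}
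Here $d\om$ has the form required in Lemma \ref{criterion}, with $\theta=(e,n^1,\xi)$, $\gamma=(-n^2,\,4\zeta+6ca,\,3\zeta+9ca)$ and $\lambda=\ve/18$. One finds
\[ d\Phi=\lambda\,\big(12c\,e\xi an^2+36c\,en^1an^2-12\,en^1n^2\zeta-12\,e\xi n^2\zeta-4\,\xi an^1\zeta\big)=\frac\lambda c\,\om^2 . \]
So $M_3^\ve(\delta)$ is nearly $\ve$-K\"ahler of non-zero type as well.

We write $M_1(p,q)$, $M_2$ and $M_3$ for the complexifications, in which $p$ and $q$ may be complex. Their defining complex Lie algebras are denoted by $\fs_1$, $\fs_2$ and $\fs_3$.

\subsection{Algebraic prerequisites}

\begin{lemma}\label{borel}
Let $\fb$ be a Borel subalgebra of a non-solvable complex Lie algebra. Then there is $H\in\fb$ such that the eigenvalues of $\ad_\fb H$ are integers and, after one eigenvalue $2$ is removed, are symmetric under $t\mapsto-t$. In particular, $\tr\ad_\fb H=2$.
\end{lemma}
\begin{proof}
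The algebra $\fb$ is the sum of the radical and a Borel subalgebra of a Levi factor. Let $H$ be the coroot of a simple root $\alpha$. The radical and the sum of the positive root spaces other than that of $\alpha$ are modules over the $\fsl_2$ attached to $\alpha$.
\end{proof}

\begin{lemma}\label{small}
Let $\fg$ be a complex Lie algebra whose Borel subalgebras have dimension at most five. Then every subalgebra $\fh$ of codimension six has a non-solvable complementary subalgebra.
\end{lemma}
\begin{proof}
The algebra $\fg$ is not solvable. By the Levi decomposition, it is six-dimensional, or equals $\fsl_2\oplus\fsl_2\oplus\bC$ or $\fsl_3$. The first case is trivial. In the second case, let $(Y_1,Y_2,t)$ span $\fh$. If $t\ne0$, take $\fsl_2\oplus\fsl_2$. Otherwise we may assume $Y_2\neq0$ and take $\fsl_2\oplus\fb_2\oplus\bC$ for a Borel subalgebra $\fb_2\not\ni Y_2$.

For $\fsl_3$, we show that the two-dimensional algebra $\fh$ has an open orbit on $\bC P^2$ or on its dual. The stabiliser of a point of that orbit is then a complement. The claim is clear for a Cartan subalgebra. Any other $\fh$ is spanned by a nilpotent matrix $N$ and a matrix $B$ normalising $\bC N$.

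If $N$ is regular, we may take $B$ to be a non-zero combination of $N^2$ and a traceless $H$ with $[H,N]=N$. Then $v,Nv,Bv$ are independent for generic $v$. If $N$ is the matrix unit $E_{13}$, then $B$ is upper triangular. There is an open orbit on $\bC P^2$ unless the lower right $2\times2$ block of $B$ is scalar, and one on the dual plane unless the upper left block is scalar. Both conditions together would imply $B\in\bC N$.
\end{proof}

\subsection{Proof of the classification result}

\begin{theorem}\label{main}
A connected, locally homogeneous nearly $\ve$-K\"ahler six-manifold of non-zero type is locally equivalent to one of the following spaces:
\begin{enumerate}[(i)]
\item a real form of one of the four complex 3-symmetric spaces \eqref{four};
\item $M_1^\ve(p,q)$ with $p,q\in\bR$ and $100q\neq9p^2$;
\item $M_2^\ve(1)$, $M_2^\ve(-1)$, $M_3^\ve(1)$ or $M_3^\ve(-1)$.
\end{enumerate}
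The only local equivalences involving the spaces in (ii) and (iii) are those between $M_1^\ve(p,q)$ and $M_1^\ve(t^2p,t^4q)$ for $t\in\bR^*$. The automorphism algebras of these spaces are their defining solvable Lie algebras, and none of them is locally 3-symmetric.
\end{theorem}

\begin{remark}
The spaces $M_2^\ve$ and $M_3^\ve$ are locally given by left-invariant structures on solvable Lie groups. So is $M_1^\ve(p,q)$ if $t^4+pt^2+q$ has a real root. In that case, $E$, $A$, $Z$ and an $\ad A$-invariant hyperplane of $\spa(V_i)$ span a complement of $\fh$.

An example from \cite{AKW} is described in \cite{An} as lying outside Kath's list. It has semisimple isotropy, and hence at least nine independent automorphisms. By the theorem, it is \emph{locally} one of the spaces in (i).
\end{remark}

The proof is divided into four lemmas. The first three concern complex structures.

\begin{lemma}\label{realise}
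Every potential in Proposition \ref{large} (a)--(c) belongs to one of the spaces \eqref{four} or to $M_1(p,q)$, $M_2$ or $M_3$. The potential $x^{8/3}$ belongs to $\mathrm G_2/\SL_3$, and those in (c) belong to $M_1(p,q)$ and $M_2$. Among the algebras $\fs_1$ and $\fs_2$, precisely the $\fs_1$ with $100q=9p^2$ have a three-dimensional abelian ideal with potential $x^{8/3}$.
\end{lemma}
\begin{proof}
The Borel subalgebras of $(\fsl_2)^3$ and $\mathfrak{sp}_4$ fall under steps 1 and 2 in the proof of Proposition \ref{large}. They yield the first two potentials in (a). The Borel subalgebra of $\fg_2$ is eight-dimensional, and (d) occurs in that proof only in dimension six. So it yields (b).

In $\fs_1$, write $t^4+pt^2+q=(t^2-\lambda_1^2)(t^2-\lambda_2^2)$. Since $V_0$ is a cyclic vector, the kernel of $(\ad A-\lambda_1)(\ad A-\lambda_2)$ in $\spa(V_i)$ is a Lagrangian plane. Together with $X_3=Z$, it spans an abelian ideal $\fa$. For $(p,q)\ne(0,0)$ the nilradical is the Heisenberg algebra, and all three-dimensional abelian ideals arise in this way.

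The Heisenberg algebra induces $x\partial_z$ and $y\partial_z$. So $\vp\equiv\vp(x,y)$, and the action of $E$ shows that we may take $\vp$ homogeneous of degree $\frac83$. The field induced by $A$ has the eigenvalues $\lambda_2,\lambda_1$ on the $(x,y)$-plane and the divergence $2(\lambda_1+\lambda_2)$. For $\lambda_1\neq\lambda_2$, equation \eqref{sym} gives
\[ \vp=x^sy^{8/3-s},\qquad s=\frac{6\lambda_2-2\lambda_1}{3(\lambda_2-\lambda_1)} . \]
Every complex number $s$ occurs. We have $s\in\{0,\frac83\}$ exactly if one $\lambda_i$ is three times the other, and such a choice of the $\lambda_i$ is possible exactly if $100q=9p^2$. For $\lambda_1=\lambda_2$, the action on the plane is a Jordan block. We obtain $x^{8/3}\exp(y/x)$ if $\lambda_1\ne0$, and $x^{8/3}$ if $\lambda_1=0$.

In $\fs_2$, the eigenvalues of $\ad E$ are distinct, and the only three-dimensional abelian ideal is $\spa(V_2,V_3,Z)$. The elements $V_0$, $V_1$, $A$ induce $y\partial_z$, $x\partial_z$, $x\partial_y$ up to sign. Hence $\vp\equiv c_0x^{8/3}+c_1y^2/x$. Lemma \ref{criterion} gives $JV_2=-\frac13E$ and $JV_3=A-\ve kZ$ modulo $\fh$, where $k=\frac43c$. Therefore
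\begin{equation}\label{metric}
g|_{\spa(V_2,V_3)}\ \text{ is a non-zero multiple of }\ \operatorname{diag}(4,-7c).
\end{equation}
So $\Hess\vp$ has rank two and $c_1\ne0$.

In $\fs_3$, take $X_1=\sqrt\delta N_1+N_2$, $X_2=X$ and $X_3=Z$. Their weights are $e+\sqrt\delta a$, $-6e$ and $2e$, and $N_1$ induces a non-zero multiple of $x\partial_z$. By \eqref{sym}, $u$ is a multiple of $x^3y^2$. As $\fs_3$ is transitive and $u$ has degree five, $\vp$ is the third potential in (a).
\end{proof}

\begin{lemma}\label{fullaut}
The space $M_1(p,q)$ is locally isomorphic to $\mathrm G_2/\SL_3$ if $100q=9p^2$. For all other $M_1(p,q)$, and for $M_2$ and $M_3$, we have $\aut=\fs_i$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{realise}. For the second, let $\fb\supset\fs_i$ be a Borel subalgebra of $\aut$. It is transitive, so it satisfies (a), (b) or (c) of Proposition \ref{large}.

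Let $i\in\{1,2\}$. In case (b) we would have $\aut=\fg_2$, and $\fs_i$ would have codimension one in $\fb$. It would then contain the derived algebra of the nilradical of $\fb$, and with it the abelian ideal spanned by the three highest root spaces. This ideal has the potential $x^{8/3}$, contrary to Lemma \ref{realise}. Hence $\dim\fb\le7$ and $\fb=\fs_i$.

On $\fs_1$ and $\fs_2$ we have $\tr\ad=6e$ and $\tr\ad=11e$, respectively. The weight of $Z$ in $\fs_1$ is $2e$, and the weight of $V_2$ in $\fs_2$ is $e$. So an element with integer eigenvalues has a trace divisible by $3$ or by $11$. By Lemma \ref{borel}, $\aut$ is solvable and equals $\fs_i$.

Let $i=3$. If $\dim\fb>6$, then by what we have shown, $\fb$ is some $\fs_1$, or $\fs_2$, or a Borel subalgebra of $\fg_2$. The weights of the adjoint representation of $\fb$ span a space of dimension at most two. If the dimension is two, all non-zero weights are positive on some element. But $\fs_3$ has two independent weights, so it separates the linear combinations of the weights of $\fb$, and it has the weights $2e$ and $-6e$. This is impossible, and $\fb=\fs_3$.

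An element of $\fs_3$ with trace $2$ has the eigenvalues $-1\pm t$, $-2$, $6$, $0$, $0$ for some $t$. These cannot include both $2$ and $-6$. So Lemma \ref{borel} again shows that $\aut$ is solvable.
\end{proof}

\begin{lemma}\label{nonsolvable}
Consider a left-invariant solution of \eqref{NK} on a group with non-solvable Lie algebra $\fg$. It is locally isomorphic to $(\SL_2)^3/\SL_2$ or to $\SL_3/(\bC^*)^2$. If $\fg$ is unimodular, then $\fg=\fsl_2\oplus\fsl_2$ and $\om=c\sum\sigma^i\tilde\sigma^i$ for suitable coframes of the two summands with $d\sigma^1=\sigma^{23}$, $d\tilde\sigma^1=\tilde\sigma^{23}$ and cyclically.
\end{lemma}
\begin{proof}
Suppose that $\fg$ has a three-dimensional radical. Then $\fg$ is $\fsl_2\oplus(\bC\ltimes\bC^2)$ or $\fgl_2\ltimes\bC^2$, or else the radical is an abelian or Heisenberg algebra on which $\fsl_2$ acts non-trivially. The unimodular algebras in this list have a derivation with non-zero trace, namely the identity on $\bC^2$ or the standard grading of the radical. They are excluded by Lemma \ref{derivation}. The other algebras are covered by Proposition \ref{two}.

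For $\fg=\fsl_2\oplus\fsl_2$ we adapt the argument of \cite{Bu,SS}. Write $\om=d\alpha+\sum B_{ij}\sigma^i\tilde\sigma^j+d\tilde\alpha$ with one-forms $\alpha,\tilde\alpha$ on the two summands. The equation $d\om^2=0$ gives $B^t\alpha=B\tilde\alpha=0$. Then $\om^3$ is a multiple of $\det B$. So $B$ is invertible and $\alpha=\tilde\alpha=0$.

The form $\hat\psi$ is proportional to a cubic polynomial in $\psi$. For $B=\operatorname{diag}(b_1,b_2,b_3)$, the differential of this polynomial is a fixed multiple of
\[ \sum_{\rm cyc}b_1(b_1^2-b_2^2-b_3^2)\,\sigma^{23}\tilde\sigma^{23}, \]
see \cite[proof of Lemma 4.6]{SS}. The $\mathrm{SO}_3\times\mathrm{SO}_3$-orbits of diagonal matrices are dense. For every $B$, the matrix of $d\hat\psi$ is therefore proportional to $2BB^tB-\tr(B^tB)B$, while that of $\om^2$ is proportional to $(B^t)^{-1}$. Thus $S=B^tB$ satisfies an equation $2S^2-(\tr S)S=\nu\cdot1$.

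The roots of this quadratic equation add up to $\frac12\tr S$. If $S$ had the eigenvalues $r_1,r_1,r_2$ with $r_1\ne r_2$, we would get $r_2=0$. So $S$ has a single eigenvalue $r\neq0$. The other root is $r/2$, and hence $S=r\cdot1$. This shows that $B$ is a multiple of a rotation. The solution is thus unique, and it is realised on $(\SL_2)^3/\SL_2$.
\end{proof}

\begin{lemma}\label{real}
Every real form of $M_1(p,q)$ with $100q\ne9p^2$, of $M_2$ or of $M_3$ is locally equivalent to one of the spaces in Theorem \ref{main} (ii), (iii).
\end{lemma}
\begin{proof}
By Lemma \ref{fullaut}, a real form yields a conjugation of $\fs=\fs_i$ which preserves the isotropy algebra $\fh$ and the line $\bC\om\subset\Lambda^2\fs^*$. We show that the lines spanned by our basis vectors may be assumed to be real.

Let $\fn$ be the nilradical. The set $E+\fn$ consists of the elements having the same eigenvalues on $\fn$ as $E$, so it is real. Since $\ad E$ is invertible on $\fn$, each of its elements is $E'=\exp(\ad Y)E$ for a unique $Y\in\fn$. We denote the images of the other basis vectors under $\exp(\ad Y)$ by primes as well.

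Let $i\in\{1,2\}$. The line $\fh$ is an eigenline of $\ad E'$ if and only if $Y=y_0V_0+y_1V_1+y_2V_2+y_3Z$. In this case $E'$ determines all lines of the new basis. Indeed, $\bC Z$ is the centre of $\fn$, the line $\bC A'$ is the centraliser of $Z$ in the $(-w)$-eigenspace of $\ad E'$, and $\bC V_j'=(\ad A')^j\fh$. By \eqref{om1},
\[ \om(V_2',V_3')=\ve y_1,\qquad \om(A',Z)=-\ve y_2,\qquad\text{and}\quad \om(E',V_3')=\ve(2+w)y_3\ \text{ if }y_1=y_2=0 . \]
These three numbers vanish exactly on $E+\fh$. This affine line is therefore real and contains a real point. After applying an element of $\exp(\ad\fh)$, we may assume that $E$ and all lines of the basis are real.

Choose $s,t\in\bC^*$ such that $tA$ and $sV_0$ are real. In the real basis $E$, $tA$, $st^jV_j$, $s^2t^3Z$, the structure equations hold with the parameters $(t^2p,t^4q)$, and $\om$ is proportional to
\[ 4\,ev^2+av^1+\ve s^2t^4\,v^3\zeta+t^2c\,av^3 . \]
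All these coefficients must be real. Multiplying $s$ and $t$ by real numbers, we make the coefficient of $v^3\zeta$ equal to $\pm1$, and for $i=2$ also that of $av^3$. This gives a space in (ii) or (iii).

Let $i=3$ and $Y=y_1N_1+y_2N_2+y_3Z+y_4X$. The element $E'$ determines the eigenspaces $\spa(E',A')$, $\spa(N_1',N_2')$, $\bC Z$ and $\bC X$. By \eqref{om3}, the condition $\om(X,N_1')=\om(X,N_2')=0$ means $y_1=y_2=0$. The further condition $\om(E',X)=\om(E',Z)=0$ then means $y_3=y_4=0$. So $E$ is real. The line $\bC A$ is the centraliser of $E$ and $Z$, the line $\bC N_2$ is the kernel of $Z\hook\om$ in $\spa(N_1,N_2)$, and $\bC N_1=[A,\bC N_2]$. Hence these lines are real too.

If $tA$ and $sN_1$ are real, then so are $stN_2$ and $s^2tZ$. So is $sX$, because $\om(Z,X)=\om(Z,N_1)$. In this basis, $\delta$ and $c$ are replaced by $t^2\delta$ and $c/s^2$, and $\om$ is rescaled. The new parameters are real and can be normalised to $\pm1$.
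\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We complexify the structure and let $\fb$ be a Borel subalgebra of the transitive algebra $\aut$. If $\dim\fb\le5$, Lemmas \ref{small} and \ref{nonsolvable} show that we are in case (i).

If $\dim\fb\ge6$, we apply Proposition \ref{large}. In case (d), $\aut\neq\fb$ would be non-solvable, and the element $H$ of Lemma \ref{borel} would have a trace divisible by three. So one of (a)--(c) holds. By Proposition \ref{potential} and Lemmas \ref{realise} and \ref{fullaut}, the complexification is one of the spaces \eqref{four}, or $M_1(p,q)$ with $100q\ne9p^2$, or $M_2$, or $M_3$. Lemma \ref{real} now gives the list.

The automorphism algebras in (i) are not solvable. Those of $M_1^\ve$, $M_2^\ve$ and $M_3^\ve$ are solvable, with nilradicals of dimensions $5$, $6$ and $4$. For $M_1^\ve(p,q)$, the algebra determines $A$ up to a real factor modulo the nilradical. Hence it determines $(p,q)$ up to $(t^2p,t^4q)$. Conversely, the change of basis in Lemma \ref{real} with $s=t^{-2}$ provides the corresponding equivalence. The spaces $M_2^\ve(\pm1)$ are distinguished by \eqref{metric}, and the spaces $M_3^\ve(\pm1)$ have non-isomorphic Lie algebras.

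Finally, the one-form $e$ is a fixed non-zero multiple of $\tr\ad$ on the full automorphism algebra. It is therefore preserved by every local diffeomorphism preserving the structure. The symmetries of a 3-symmetric space fix no non-zero covector at their fixed points, so the examples are not locally 3-symmetric.
\end{proof}

\subsection{Consequences for compact manifolds and Lie groups}

\begin{Cor}
A compact, connected, locally homogeneous nearly $\ve$-K\"ahler six-manifold of non-zero type is locally a real form of one of the spaces \eqref{four}.
\end{Cor}
\begin{proof}
On a manifold locally equivalent to some $M_i^\ve$, the form $e$ is globally defined, as we have just seen. The form $J^*e$ is a multiple of $v^2$ or $n^2$, and the structure equations give
\[ d(v^2\wedge\om^2)=-\tfrac5{12}\,\om^3,\qquad d(n^2\wedge\om^2)=-\tfrac1{9c}\,\om^3 . \]
So the volume form is exact, and the manifold is not compact.
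\end{proof}

The last result contains \cite[Theorem 4.2]{SS}.

\begin{Cor}
A unimodular real Lie group of dimension six carries a left-invariant nearly $\ve$-K\"ahler structure of non-zero type if and only if its Lie algebra $\fg$ is
\[ \mathfrak{su}(2)\oplus\mathfrak{su}(2),\qquad \fsl(2,\bR)\oplus\fsl(2,\bR)\qquad\text{or}\qquad\fsl(2,\bC), \]
where $\ve=-1$ in the first two cases and $\ve=1$ in the third. Up to equivalence and automorphisms of $\fg$, there is exactly one structure in each of the first two cases, and there are exactly two in the third. On a semisimple Lie group of dimension six, every left-invariant nearly $\ve$-K\"ahler structure is of non-zero type.
\end{Cor}
\begin{proof}
Suppose that $\fg$ is solvable. We extend a basis $X_1,X_2,X_3$ of an abelian ideal of $\fg\otimes\bC$ by automorphisms $Y_1,Y_2,Y_3$ to a basis of $\fg\otimes\bC$. By unimodularity, $\om^3$ is a non-zero constant on these six fields. The formulas in the proof of Proposition \ref{potential} show that $\om^3$ is a constant multiple of $\tau^{-1}\theta^{123}\,dx\,dy\,dz$. So $\tau$ is proportional to the determinant of the three linear fields induced by the $Y_j$, and $u=\tau^2$ has degree six. But $u$ has degree $3$, $5$ or $\frac83$ in Proposition \ref{large} (a)--(c), a contradiction.

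By Lemma \ref{nonsolvable}, $\fg\otimes\bC=\fsl_2\oplus\fsl_2$. Moreover, $\om$ pairs the two summands by $\om(X,Y)=cK(X,\phi Y)$, where $K$ is the Killing form and $\phi$ is an isomorphism between the summands. The pair $(c,\phi)$ is determined by $\om$, and every such form solves \eqref{NK} after rescaling.

If $\fg$ is a sum of two real simple ideals, then $\om$ is real if and only if $c$ and $\phi$ are real. The two ideals are then isomorphic, and $\om$ is unique up to scale and automorphisms. If $\fg=\fsl(2,\bC)$, we may regard $\phi$ as an antilinear automorphism of $\fg$. Then $\om$ is real if and only if $\phi^2=1$ and $c$ is imaginary. There are two conjugacy classes of such $\phi$, with fixed point sets $\mathfrak{su}(2)$ and $\fsl(2,\bR)$.

The sign $\ve$ is that of Hitchin's quartic invariant of $d\om$. By the computation in \cite[proof of Lemma 4.6]{SS}, this invariant is a negative multiple of $c^4(\sigma^{123}\tilde\sigma^{123})^{\otimes2}$. The form $\sigma^{123}\tilde\sigma^{123}$ is real in the first two cases and imaginary in the third.

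Finally, let $\fg$ be semisimple and suppose that $\|\nabla J\|^2=0$. By \cite[Propositions 3.2 and 3.9]{SS}, $d\om$ is zero or decomposable, and $d\om^2=0$. As in Lemma \ref{nonsolvable}, the last equation implies $\om=\sum B_{ij}\sigma^i\tilde\sigma^j$ with $B$ invertible. The components of $X\hook d\om$ on the two summands then vanish only for $X=0$. This is impossible for a three-form which is zero or decomposable.
\end{proof}

\begin{thebibliography}{ACDHV}

\bibitem[AKW]{AKW} D.~V. Alekseevsky, B.~S. Kruglikov, H. Winther, \emph{Homogeneous almost complex structures in dimension 6 with semi-simple isotropy}, Ann. Global Anal. Geom. 46 (2014), 361--387.

\bibitem[An]{An} M. Anarella, \emph{A survey on submanifolds of nearly K\"ahler spaces}, arXiv:2401.05175.

\bibitem[ACDHV]{ACDHV} M. Anarella, X. Cheng, M. D'haene, Z. Hu, L. Vrancken, \emph{Almost complex totally geodesic surfaces in the nearly K\"ahler $\SL(3,\bR)/(\bR\times\mathrm{SO}(2))$}, arXiv:2601.02733.

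\bibitem[Bu]{Bu} J.-B. Butruille, \emph{Classification des vari\'et\'es approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. 27 (2005), 201--225. See also arXiv:math/0612655.

\bibitem[CR1]{CR1} D. Conti, F.~A. Rossi, \emph{The Ricci tensor of almost parahermitian manifolds}, arXiv:1605.01890.

\bibitem[CR2]{CR2} D. Conti, F.~A. Rossi, \emph{Einstein nilpotent Lie groups}, J. Pure Appl. Algebra 223 (2019), 976--997.

\bibitem[CS]{CS} V. Cort\'es, L. Sch\"afer, \emph{Geometric structures on Lie groups with flat bi-invariant metric}, arXiv:0907.5492.

\bibitem[G]{G} A. Gray, \emph{Riemannian manifolds with geodesic symmetries of order 3}, J. Differential Geom. 7 (1972), 343--369.

\bibitem[H]{H} N. Hitchin, \emph{The geometry of three-forms in six dimensions}, J. Differential Geom. 55 (2000), 547--576.

\bibitem[Ka]{Ka} I. Kath, \emph{Killing spinors on pseudo-Riemannian manifolds}, Habilitationsschrift, Humboldt-Universit\"at zu Berlin, 1999.

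\bibitem[KW1]{KW1} B.~S. Kruglikov, H. Winther, \emph{Almost complex structures in 6D with nondegenerate Nijenhuis tensors and large symmetry groups}, arXiv:1512.07161.

\bibitem[KW2]{KW2} B.~S. Kruglikov, H. Winther, \emph{Non-degenerate para-complex structures in 6D with large symmetry groups}, arXiv:1611.05767.

\bibitem[MN]{MN} A. Moroianu, P.-A. Nagy, \emph{Toric nearly K\"ahler manifolds}, arXiv:1803.02306.

\bibitem[RS]{RS} G. Russo, A. Swann, \emph{Nearly K\"ahler six-manifolds with two-torus symmetry}, arXiv:1809.05304.

\bibitem[SS]{SS} L. Sch\"afer, F. Schulte-Hengesbach, \emph{Nearly pseudo-K\"ahler and nearly para-K\"ahler six-manifolds}, in: Handbook of pseudo-Riemannian geometry and supersymmetry, EMS, 2010. The numbering refers to arXiv:0912.3271.

\bibitem[WG]{WG} J.~A. Wolf, A. Gray, \emph{Homogeneous spaces defined by Lie group automorphisms I, II}, J. Differential Geom. 2 (1968), 77--159.

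\end{thebibliography}

\end{document}
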